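# Coherent backscattering of intense laser light by cold atoms: exact results at all scattering orders and at arbitrary detuning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the master equation for coherent backscattering by any number of $J_g=0\to J_e=1$ atoms in the limit of large Rabi frequency $\Omega$, without expanding in the dipole-dipole interaction. In the orthogonal polarization channels, the weights of five of the seven spectral lines are explicit functions of the atomic positions. Three of these lines have enhancement factor exactly 2, for every configuration and to all scattering orders, although their light is purely inelastic. We also obtain the total double scattering signal in closed form for arbitrary saturation, detuning and Zeeman shift. Without a magnetic field, the enhancement factor has the sharp lower bound $0.964\ldots$. A Zeeman shift of $3\Omega/2$ raises the residual enhancement from $23/21$ to $4/3$ and stops the decay of the signal with saturation.

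## I. Introduction

Coherent backscattering (CBS) results from the interference of waves that visit the same scatterers in opposite order. With cold atoms as scatterers, one can study how this interference responds to inelastic scattering. The relevant parameter is the saturation $s=\Omega^2/2(\gamma^2+\delta^2)$, where $\Omega$ is the Rabi frequency, $2\gamma$ the linewidth and $\delta$ the laser detuning. A loss of contrast with increasing $s$ was observed in strontium [1] and described at small $s$ by two-photon scattering theory [2].

Shatokhin, Müller and Buchleitner [3] treated arbitrary $s$ for two atoms, to second order in their coupling. At $\delta=0$ they found the enhancement factor $\alpha$ in closed form, with the residual value $23/21$ for $s\to\infty$ in the helicity preserving channel. At $\delta\neq0$ their results for the total intensity were numerical, and showed an anti-enhancement, $\alpha<1$.

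Subsequent work resolved the double scattering spectrum into seven lines [4–6]. Shatokhin [5] noticed that, at this order, the lines at $\omega_L$ and $\omega_L\pm2\Omega$ have perfect contrast, $\omega_L$ being the laser frequency. The pump-probe method expresses the signal through integrals over single-atom responses [7]. It led to numerical results for three isotropic atoms [8], and to transport equations for dilute clouds of scalar atoms, which were also solved numerically [9]. In two-level models, sidebands at $\pm2\Omega$ have been traced to pair correlations [10]. We know of no analytic CBS result that holds to all scattering orders in the saturated regime.

Here we derive such a result. For any number of atoms at any distinct positions, we find the exact leading weights of the lines at $\omega_L+l\Omega$, $l=0,\pm1,\pm2$, as $\Omega\to\infty$. The perfect contrast found for double scattering in Ref. [5] turns out to be exact, whatever the density and optical thickness. We also give the unfiltered two-atom signal in closed form for all parameters.

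Section II defines the model. Section III treats the $N$-atom problem at strong driving, and Sec. IV solves the double scattering problem. Section V evaluates the results, and Sec. VI summarizes them.

## II. Master equation and detected signal

### A. $N$-atom master equation

We consider $N$ atoms at rest at distinct positions $\mathbf r_i$, driven by a plane wave with wave vector $\mathbf k_L$ and polarization $\boldsymbol\varepsilon_L$. Each atom has a ground state $|g\rangle$ and three excited states. The laser drives $|e\rangle$, the state $|f\rangle$ radiates the detected polarization $\boldsymbol\varepsilon\perp\boldsymbol\varepsilon_L$, and $|f'\rangle$ is the remaining state.

In the $h\parallel h$ channel these are the sublevels $m=1,-1,0$, and we allow a static magnetic field along $\mathbf k_L$. In the $lin\perp lin$ channel they are Cartesian states, and we take the field to vanish.

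We set $\gamma=1$ and $w=\Omega/2$. With the laser phases absorbed into $|e\rangle_i$, the Hamiltonian in the rotating frame is

$$
H=\sum_i\Big[w(\sigma+\sigma^\dagger)-\delta|e\rangle\langle e|-\delta_f|f\rangle\langle f|-\delta_{f'}|f'\rangle\langle f'|\Big]_i ,\tag{1}
$$

where $\sigma=|g\rangle\langle e|$. Without a magnetic field, $\delta_f=\delta_{f'}=\delta$.

The dipole lowering operators are $D_{ie}=e^{i\mathbf k_L\cdot\mathbf r_i}\sigma_i$, $D_{if}=\tau_i=|g\rangle\langle f|_i$ and $D_{if'}=|g\rangle\langle f'|_i$. We label them by a single index $\mu$. Atomic observables evolve with the generator [3,11]

$$
\mathcal LQ=i[H,Q]+\sum_{\mu\nu}\Big(T_{\mu\nu}[D_\mu^\dagger,Q]D_\nu+T^*_{\mu\nu}D_\nu^\dagger[Q,D_\mu]\Big).\tag{2}
$$

The single-atom blocks of $T$ are unit matrices. The other blocks contain the full dipole-dipole tensor, including its near field. As usual, Eq. (2) neglects retardation across the cloud on the time scale of the atomic dynamics.

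We need two properties of $T$. First, the dipole-dipole tensor is even in $\mathbf r_{ij}=\mathbf r_i-\mathbf r_j$, so that

$$
v_{ij}\equiv T_{if,je}=v_{ji}.\tag{3}
$$

In the far field, $|v_{ij}|=3|\boldsymbol\varepsilon^*\cdot(1-\hat{\mathbf n}\hat{\mathbf n})\cdot\boldsymbol\varepsilon_L|/(2k_Lr_{ij})$, with $\hat{\mathbf n}=\mathbf r_{ij}/r_{ij}$.

Second, the decay matrix $\Gamma=(T+T^\dagger)/2$ is positive definite. Its quadratic form is the power radiated by classical point dipoles at the $\mathbf r_i$. If this power vanishes, Rellich's lemma and unique continuation force the field to vanish away from the sources, so all the dipoles are zero. Hence $\mathcal L$ is a Lindblad generator whose jump operators span all the $D_\mu$.

### B. Intensity and spectrum

Up to a prefactor, the field detected in the direction $\mathbf k$ is

$$
E=\sum_ie^{-i\mathbf k\cdot\mathbf r_i}\tau_i .\tag{4}
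$$

As in Ref. [3], we neglect the variation of $\boldsymbol\varepsilon$ across the CBS cone. Let $\langle\cdot\rangle$ denote the average in the steady state $\rho$. By the quantum regression theorem, the spectrum $S$ is given by

$$
\langle E^\dagger e^{\mathcal Lt}E\rangle=\int e^{-i\nu t}\,dS(\nu),\qquad t\ge0,\tag{5}
$$

where $\nu$ is measured from $\omega_L$.

The enhancement factor is $\alpha=1+C/L$. Here $L$ is the ladder (background) intensity, and $C$ is the crossed (interference) intensity at $\mathbf k=-\mathbf k_L$.

## III. Strong driving at all scattering orders

In this section $w\to\infty$ at fixed positions and fixed $\delta$, with

$$
\delta_f=\delta+\xi w,\qquad \delta_{f'}=\delta+\xi'w .
$$

We assume that the constants $\xi$ and $\xi'$ are not odd integers. Zero magnetic field corresponds to $\xi=\xi'=0$. We write

$$
\mathcal L=iw[H_0,\cdot\,]+\mathcal L_1,\qquad H_0=\sum_i\big[\sigma+\sigma^\dagger-\xi|f\rangle\langle f|-\xi'|f'\rangle\langle f'|\big]_i .\tag{6}
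$$

The part $\mathcal L_1$ is independent of $w$ and contains the entire interaction.

The dressed states $|\eta\rangle=(|g\rangle+\eta|e\rangle)/\sqrt2$, $\eta=\pm1$, have single-atom energy $\eta$ under $H_0$. Let $\mathcal N$ count the atoms in $f$ or $f'$, and let $\Pi$ project on $\mathcal N=0$.

### A. Steady state

We first show that

$$
\rho\to 2^{-N}\Pi,\qquad \langle1-\Pi\rangle\le\langle\mathcal N\rangle=O(w^{-2}).\tag{7}
$$

Complete mixing under strong driving is familiar from the Dicke model [12]. The second estimate is the one that controls multiple scattering.

We use two standard facts about finite-dimensional Lindblad equations [13]. The support of a stationary state is invariant under the jump operators. If there are two different stationary states, then there are two with orthogonal supports.

*Uniqueness.* Every nonzero subspace invariant under all $D_\mu$ contains $|g\cdots g\rangle$. The steady state is therefore unique for every real $w$ (for scalar atoms, see also Ref. [9]). By Cramer's rule it is a rational function of $1/w$. Since it is bounded, it is analytic at $1/w=0$. Call its value there $\rho_0$.

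*Averaged equation.* The two leading orders of the stationarity condition state that $[H_0,\rho_0]=0$, and that $\mathrm{Tr}(\rho_0\mathcal L_1Q)=0$ whenever $[H_0,Q]=0$. Thus $\rho_0$ is stationary under the time average of $\mathcal L_1$ with respect to $H_0$.

This average splits each $D_\mu$ into components of definite frequency and retains only pairs of equal frequency. The driven operators have the frequencies $0,\pm2$, and the undriven ones have $\xi\pm1$ and $\xi'\pm1$. By our assumption on $\xi$ and $\xi'$, the two kinds are never paired.

*Undriven levels.* Taking $Q=\mathcal N$ now gives

$$
0=\sum_{\mu,\nu\ \mathrm{undriven}}\Gamma_{\mu\nu}\,\mathrm{Tr}(\rho_0D_\mu^\dagger D_\nu)\ \ge\ \Gamma_{\min}\,\mathrm{Tr}(\rho_0\mathcal N),
$$

where $\Gamma_{\min}>0$ is the smallest eigenvalue of $\Gamma$. Hence $\rho_0$ is supported in the range of $\Pi$.

The function $\langle\mathcal N\rangle$ is analytic in $1/w$ and vanishes at $1/w=0$. It is nonnegative for both signs of $w$, because Eq. (6) is a Lindblad generator for both. Its linear term must therefore vanish, which proves the estimate in Eq. (7).

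*Driven levels.* On the range of $\Pi$, the averaged equation describes $N$ two-level atoms. Its jump operators span all $|+\rangle\langle-|_i$ and $|-\rangle\langle+|_i$. Every stationary state thus has full support in this range, and there is only one.

Operators of different atoms commute, so the averaged equation maps the identity to twice the time average of $\sum_i[\sigma_i,\sigma_i^\dagger]$. This average vanishes, because $[\sigma,\sigma^\dagger]=|+\rangle\langle-|+|-\rangle\langle+|$. Hence $\rho_0=2^{-N}\Pi$.

### B. Decomposition of the detected field

Define the seminorm $\|Q\|=\langle Q^\dagger Q\rangle^{1/2}$. By Eq. (7), every $w$-independent operator $Q$ satisfies

$$
\|Q(1-\Pi)\|=O(1/w).\tag{8}
$$

Split $E=E_++E_-$ by replacing $\tau_i$ with $|\eta\rangle\langle\eta|_i\tau_i$ in Eq. (4). Then $[H_0,E_\eta]=(\eta+\xi)E_\eta$ and $E_\eta\Pi=0$.

In $(\mathcal L_1E_\eta)\Pi$, only the terms $-T_{\mu\nu}E_\eta D_\mu^\dagger D_\nu\Pi$ survive, with $\mu=(i,f)$ and $\nu=(j,e)$. Therefore

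$$
(\mathcal L_1E_\eta)\Pi=-\sum_{i\ne j}K_{ij}\,\big(|\eta\rangle\langle\eta|g\rangle\langle g|\big)_i\,\sigma_j\Pi,\qquad
K_{ij}=e^{-i\mathbf k\cdot\mathbf r_i}\,v_{ij}\,e^{i\mathbf k_L\cdot\mathbf r_j}.\tag{9}
$$

This expression contains only pairs of atoms, although no expansion in $T$ has been made.

In the spirit of a Schrieffer–Wolff transformation, we define $F_\eta=\Pi F_\eta\Pi$ by

$$
i[H_0,F_\eta]-i(\eta+\xi)F_\eta=(\mathcal L_1E_\eta)\Pi .\tag{10}
$$

Since $\langle\eta|g\rangle\langle g|\eta'\rangle=1/2$ and $\langle\lambda|\sigma|\lambda'\rangle=\lambda'/2$, the solution is

$$
F\equiv F_++F_-=-\frac i4\sum_{i\ne j}K_{ij}\,o_{ij}\,\Pi,\qquad
\langle\eta\lambda|o|\eta'\lambda'\rangle=\frac{\lambda'}{\xi+\eta'+\lambda'-\lambda}.\tag{11}
$$

The dressed labels $\eta,\eta'$ belong to atom $i$, which emits the detected photon. The labels $\lambda,\lambda'$ belong to atom $j$.

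Let $A_l$ be the part of $F$ with $\eta'+\lambda'-\eta-\lambda=2l$, so that $[H_0,A_l]=-2lA_l$. Set $\tilde A_\eta=wE_\eta-F_\eta$. Then

$$
wE=\sum_{l=-2}^{2}A_l+\tilde A_++\tilde A_- ,\tag{12}
$$

and Eqs. (6) and (10) give

$$
(\mathcal L+2ilw)A_l=\mathcal L_1A_l,\qquad
[\mathcal L-iw(\eta+\xi)]\tilde A_\eta=w(\mathcal L_1E_\eta)(1-\Pi)-\mathcal L_1F_\eta .\tag{13}
$$

By Eq. (8), the seven terms in Eq. (12) and the right-hand sides in Eq. (13) all have bounded seminorm. Denote the seven terms by $A_a$. They satisfy $\|(\mathcal L+iwx_a)A_a\|=O(1)$, with the seven distinct numbers $x_a=2l$ and $x_a=-(\eta+\xi)$.

The map $U=e^{\mathcal L\theta/w}$, $\theta\ge0$, is unital and completely positive. The Kadison–Schwarz inequality $(UQ)^\dagger(UQ)\le U(Q^\dagger Q)$ and stationarity imply $\|UQ\|\le\|Q\|$. Integrating Eq. (13) therefore yields

$$
\|UA_a-e^{-ix_a\theta}A_a\|=O(\theta/w).\tag{14}
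$$

For a contraction $U$ with adjoint $U^*$, and for $|\zeta|=1$, one has

$$
\|U^*A-\zeta^*A\|^2\le2\|A\|\,\|UA-\zeta A\| .
$$

We may thus let $U$ act on either side in $\langle A_a^\dagger UA_b\rangle$. Comparing the two results shows that $\langle A_a^\dagger A_b\rangle\to0$ for $a\ne b$. Consequently, for each $\theta$,

$$
w^2\langle E^\dagger e^{\mathcal L\theta/w}E\rangle=\sum_a\|A_a\|^2e^{-ix_a\theta}+o(1).\tag{15}
$$

By Eq. (5) and Lévy's continuity theorem, applied along subsequences on which the bounded numbers $\|A_a\|$ converge, the rescaled spectrum concentrates on seven lines. Five lie at $\nu=l\Omega$. The other two form the Autler–Townes doublet at $\nu=-(\xi\pm1)\Omega/2$.

Let $I_l$ be the intensity in a window around $l\Omega$ whose width is a fixed fraction of $\Omega$, small enough to exclude the other lines. Equations (7) and (15) give

$$
\lim_{w\to\infty}w^2I_l=2^{-N}\,\mathrm{Tr}\,A_l^\dagger A_l .\tag{16}
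$$

The elastic intensity $|\langle E\rangle|^2$ is $o(w^{-2})$. Indeed, $\langle\tilde A_\eta\rangle\to0$ by Eq. (13) and stationarity, while $\langle F\rangle\to2^{-N}\mathrm{Tr}F=0$.

### C. Line weights

Put $\beta_{\pm1}=1/(\xi\pm1)$ and $\beta_{\pm3}=1/(\xi\pm3)$. The elements of $o$ do not depend on $\eta$, and read:

| $(\eta'\lambda')$ | $++$ | $+-$ | $-+$ | $--$ |
|---|---|---|---|---|
| $\lambda=+$ | $\beta_1$ | $-\beta_{-1}$ | $\beta_{-1}$ | $-\beta_{-3}$ |
| $\lambda=-$ | $\beta_3$ | $-\beta_1$ | $\beta_1$ | $-\beta_{-1}$ |

The partial trace of $o_{ij}$ over atom $j$ vanishes, and so does that of each frequency component. A product $o_{i'j'}^\dagger o_{ij}$ hence contributes to Eq. (16) in only three cases: equal pairs, reversed pairs, or $j=j'$ with $i\ne i'$. By Eq. (3), the corresponding geometric sums are

$$
\begin{aligned}
S_L&=\sum_{i\ne j}|v_{ij}|^2,\\
S_C&=\sum_{i\ne j}|v_{ij}|^2\cos[(\mathbf k+\mathbf k_L)\cdot\mathbf r_{ij}],\\
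S_M&=\sum_{i,i',j\ \mathrm{distinct}}v_{ij}v^*_{i'j}\,e^{-i\mathbf k\cdot\mathbf r_{ii'}} .
\end{aligned}\tag{17}
$$

We arrive at

$$
\boxed{\ \lim_{\Omega\to\infty}\Omega^2I_l=\frac1{16}\big(\kappa_l^LS_L+\kappa_l^CS_C+\kappa_l^MS_M\big).\ }\tag{18}
$$

With the sums restricted to the elements belonging to line $l$, the coefficients are

$$
\kappa^L=\sum o_{\eta\lambda,\eta'\lambda'}^2,\qquad
\kappa^C=\sum o_{\eta\lambda,\eta'\lambda'}\,o_{\lambda\eta,\lambda'\eta'},\qquad
\kappa^M=\frac12\sum_{\lambda\lambda'}\Big(\sum_\eta o_{\eta\lambda,\eta\lambda'}\Big)^2 .
$$

Inserting the elements of $o$ gives:

| $l$ | $\kappa_l^L$ | $\kappa_l^C$ | $\kappa_l^M$ |
|---|---|---|---|
| $0$ | $3(\beta_1^2+\beta_{-1}^2)$ | $\beta_1^2+\beta_{-1}^2-4\beta_1\beta_{-1}$ | $(\beta_1+\beta_{-1})^2$ |
| $\pm1$ | $3\beta_{\pm1}^2+\beta_{\pm3}^2$ | $2\beta_{\pm1}(\beta_{\pm3}-\beta_{\pm1})$ | $\frac12(\beta_{\pm1}+\beta_{\pm3})^2$ |
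| $\pm2$ | $\beta_{\pm3}^2$ | $\beta_{\pm3}^2$ | $0$ |

## IV. Double scattering at arbitrary parameters

We now take $N=2$ and work to second order in the coupling, with $\Omega$, $\delta$ and $\delta_f$ arbitrary. The total intensity has the form

$$
I=2|v_{12}|^2\big\{\ell+c\cos[(\mathbf k+\mathbf k_L)\cdot\mathbf r_{12}]\big\},\qquad \alpha=1+c/\ell .\tag{19}
$$

The configuration average affects only the geometric factors, so it suffices to find $\ell$ and $c$.

### A. Single-atom quantities

We abbreviate

$$
u=w^2,\quad a=1-i\delta,\quad b=a^*,\quad m=3-i\delta,\quad n=ab+2u,\quad h=2|m|^2+9u .
$$

The steady state $\rho_s$ of an isolated atom has $\rho_{ee}=u/n$ and $\rho_{eg}=-iwb/n$.

Let $\mathcal B$ be the generator of the optical Bloch equations, and define $R(z)=(z-\mathcal B)^{-1}(\sigma\rho_s)$. Its elements obey

$$
\begin{aligned}
(z+b)R_{ge}-iw(R_{gg}-R_{ee})&=\rho_{ee},&\qquad (z+a)R_{eg}+iw(R_{gg}-R_{ee})&=0,\\
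(z+2)R_{ee}-iw(R_{eg}-R_{ge})&=0,&\qquad z(R_{gg}+R_{ee})&=\rho_{eg}.
\end{aligned}
$$

With $q=(z+2)(z+a)(z+b)$ and Mollow's polynomial $p=q+4u(z+1)$ [14], the solution is

$$
R_{ge}=\frac{u(q+2uz)}{nzp},\qquad R_{gg}=-\frac{iwB_1}{nzp},\qquad R_{eg}=-\frac{uB_2}{nzp},\tag{20}
$$

where

$$
B_1=bq+u[2b(z+1)-z(z+a)],\qquad B_2=b(z+2)(z+b)-2uz .
$$

The coherences $(\rho_{fg},\rho_{fe})$ form a row vector. It evolves by right multiplication with $e^{-(1-i\delta_f+y)t}$, where

$$
y=\begin{pmatrix}0&-iw\\-iw&b\end{pmatrix},\qquad y^2=by-u .\tag{21}
$$

We will use the identities $\langle g|\rho_s=\langle g|(a+y)(b-y)/n$ and $|e\rangle=(i/w)\,y|g\rangle$.

### B. Ladder and crossed terms

A contribution to $\langle\tau_i^\dagger\tau_j\rangle$ needs one $f$ excitation on each side of the density matrix. At second order, each of the two interaction vertices must create one of them. The only relevant terms in $\dot\rho$ are thus

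$$
-v_{12}\sum_{i\ne j}e^{i\mathbf k_L\cdot\mathbf r_j}\tau_i^\dagger\sigma_j\rho+\mathrm{h.c.}
$$

After the first vertex, the block with atom 2 in $f$ on the left is

$$
-v_{12}e^{i\mathbf k_L\cdot\mathbf r_1}\int_0^\infty dt\;e^{\mathcal Bt}(\sigma\rho_s)\otimes\langle g|\rho_s\,e^{-(1-i\delta_f+y)t}.\tag{22}
$$

The integral amounts to evaluating $R(z)$ at the matrix argument

$$
z=1-i\delta_f+y .
$$

If the second vertex also excites atom 2, it feeds a population that decays at the rate 2. Adding the conjugate process gives $\ell=\mathrm{Re}\,\langle g|\rho_sR_{ge}(z)|g\rangle$.

If the second vertex excites atom 1, it feeds the $2\times2$ block $Y={}_2\langle f|\rho|f\rangle_1$, and $\langle\tau_1^\dagger\tau_2\rangle=Y_{gg}$. Including both orders of the vertices,

$$
\dot Y=-2Y-y^\dagger Y-Yy+|v_{12}|^2e^{i\mathbf k_L\cdot\mathbf r_{12}}\big(|x\rangle\langle g|+|g\rangle\langle x|\big).
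$$

The vector $|x\rangle$ has the components $x_g=\langle g|\rho_sR_{gg}(z)|e\rangle$ and $x_e=\langle g|\rho_sR_{eg}(z)|e\rangle$.

In the steady state, $c=\mathrm{Re}(M_{gg}x_g+M_{ge}x_e)$, where $M$ solves $yM+My^\dagger+2M=2|g\rangle\langle g|$. This equation gives $M_{gg}=1-6u/h$ and $M_{ge}=-2iwm^*/h$.

Write $[\![\Phi]\!]=\langle g|\Phi(y)|g\rangle$. With Eq. (20) and $y(b-y)=u$, we obtain

$$
\boxed{\begin{aligned}
\ell&=\frac u{n^2}\,\mathrm{Re}\Big[\!\!\Big[\frac{(a+y)(b-y)(q+2uz)}{zp}\Big]\!\!\Big],\\
c&=\frac u{n^2h}\,\mathrm{Re}\Big[\!\!\Big[\frac{(a+y)\{(h-6u)B_1-2um^*B_2\}}{zp}\Big]\!\!\Big].
\end{aligned}}\tag{23}
$$

These expressions hold for all $\Omega$, $\delta$ and $\delta_f$. To evaluate a bracket, one reduces its argument to a linear function of $y$ by Eq. (21) and keeps the constant term.

## V. Results

### A. Arbitrary clouds in deep saturation

Without a magnetic field, Eq. (18) becomes

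$$
\Omega^2I_0\to\frac38(S_L+S_C),\qquad
\Omega^2I_{\pm2}\to\frac1{144}(S_L+S_C),\qquad
\Omega^2I_{\pm1}\to\frac7{36}S_L-\frac1{12}S_C+\frac1{18}S_M .\tag{24}
$$

At exact backscattering, $S_C=S_L$ for every configuration. Outside the CBS cone, the configuration average removes $S_C$ and leaves the background $S_L$. Hence

$$
\alpha=2\qquad\text{for the lines at }\omega_L\text{ and }\omega_L\pm2\Omega .\tag{25}
$$

This holds for any $N\ge2$, and includes all multiple scattering, recurrent scattering and near-field interactions. The cone of these lines has the exact shape $1+S_C/S_L$. For $l=\pm2$, the same statements hold at every admissible magnetic field, since $\kappa^L_{\pm2}=\kappa^C_{\pm2}$ and $\kappa^M_{\pm2}=0$.

For $N=2$, Eq. (24) gives the ladder weights $3/4$, $7/18$, $1/72$ and the crossed weights $3/4$, $-1/6$, $1/72$ for $|l|=0,1,2$, in units of $|v_{12}|^2/\Omega^2$. These agree with the second-order results of Ref. [5]. Equation (24) shows that they receive no higher-order corrections in the coupling.

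The physical reason is that the five lines are radiated by a virtual admixture of $|f\rangle$, detuned by an amount of order $\Omega$ from the resonances of that level. Their weights are fixed by equal-time correlations of the driven transitions, which are in a completely mixed state. The interaction can reshape the lines but cannot change their leading weights.

The term $S_M$ describes scattering of one atom's fluorescence by the mean polarizability of the others. It contains no laser phase and produces no CBS cone.

### B. Two atoms at finite detuning

For $\delta_f=\delta$ we have $z=a+y$, which cancels in Eq. (23). Equation (21) reduces the remaining factors to

$$
\begin{aligned}
p&=p_0+p_1y,\qquad p_0=4am-2i\delta u,\qquad p_1=8m+3u,\\
(b-y)(q+2uz)&=4abm+(4+14a)u+u^2-(4am-6u)y,\\
B_1&=4abm-(8-4a+2a^2)u+u^2+(8bm-3au)y,\\
B_2&=m(2b-u)+(6b-2u)y .
\end{aligned}
$$

Multiplying numerator and denominator by $p_0+p_1(b-y)$, and using $p_0+bp_1=m^*(4m+u)$, we find

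$$
\Big[\!\!\Big[\frac{\Phi_0+\Phi_1y}{p}\Big]\!\!\Big]=\frac{\Phi_0m^*(4m+u)+u\Phi_1p_1}{\mathcal D},\qquad
\mathcal D=p_0m^*(4m+u)+up_1^2 .
$$

Taking real parts gives

$$
\ell=\frac{uP_L}{n^2|\mathcal D|^2},\qquad c=\frac{uP_C}{n^2h|\mathcal D|^2},\qquad
\boxed{\ \alpha=1+\frac{P_C}{(18+2d+9u)\,P_L}.\ }\tag{26}
$$

Here $d=\delta^2$, and $P_L$, $P_C$ are polynomials in $u=\Omega^2/4$. With $d_9=d+9$, their coefficients are:

| | $P_L$ | $P_C$ |
|---|---|---|
| $u^0$ | $256(1+d)d_9^3$ | $512(1+d)d_9^4$ |
| $u^1$ | $128d_9^2(42+35d+d^2)$ | $512d_9^3(21+17d)$ |
| $u^2$ | $144d_9(301+182d+9d^2)$ | $32d_9^2(2313+1670d-3d^2)$ |
| $u^3$ | $191160+70488d+4520d^2+8d^3$ | $16d_9(13203+9174d-29d^2)$ |
| $u^4$ | $44928+7284d+84d^2$ | $353160+194760d+1848d^2-8d^3$ |
| $u^5$ | $4806+258d$ | $47628+8712d-68d^2$ |
| $u^6$ | $189$ | $4212-108d$ |
| $u^7$ | $0$ | $162$ |

At $\delta=0$, Eq. (26) reduces to the result of Ref. [3]. It also reproduces the weak-field slope $\alpha\simeq2-u/2$ and the large-detuning form $\alpha=1+2/(2+u)$ of Ref. [2]. The latter is now seen to be the exact limit $|\delta|\to\infty$ at any fixed $\Omega$.

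For $s\to\infty$, Eq. (26) gives $23/21$ at every fixed detuning. The dependence on $\delta$ suggested by the plots of Refs. [3,6] is therefore an effect of finite $s$.

*Anti-enhancement.* One has $\alpha<1$ exactly where $P_C<0$. This is impossible for $\delta^2\le39$. At $\Omega=20$, $P_C$ changes sign between $\delta=14$ and $\delta=15$, consistent with the numerical onset in Ref. [3].

For $|\delta|\to\infty$ at fixed $s$, the terms of highest total degree in $(u,d)$ dominate. They are

$$
\begin{aligned}
P_C^{\rm top}&=u^4(2d+9u)(18u^2-16du-4d^2),\\
(hP_L)^{\rm top}&=u^3(2d+9u)^2(21u^2+24du+4d^2).
\end{aligned}
$$

Consequently,

$$
\alpha-1\to\varphi(s)=\frac{2s(9s^2-16s-8)}{(4+9s)(16+48s+21s^2)} .\tag{27}
$$

In this limit, anti-enhancement occurs precisely for $0<s<(8+2\sqrt{34})/9\simeq2.18$. The minimum of $\varphi$ is $-\varphi_*\simeq-0.0358$, at $s\simeq0.48$.

*Sharp lower bound.* This minimum bounds the anti-enhancement for all parameters:

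$$
\alpha(\Omega,\delta)>\inf\alpha=1-\varphi_*\simeq0.964 .\tag{28}
$$

To prove this, consider the polynomial $P_C+\varphi_*hP_L$. Its part of total degree 7 equals $(hP_L)^{\rm top}[\varphi(2u/d)+\varphi_*]$, which is nonnegative.

In lower degree, the only negative terms of $P_C$ are $-96u^2d^4$ and $-464u^3d^3$. All coefficients of $hP_L$ are nonnegative, and those of these two monomials are $3744$ and $20848$. Both negative terms are outweighed, because

$$
\varphi_*\ge-\varphi(1/2)=\frac{110}{3077}>\frac{96}{3744}>\frac{464}{20848}.
$$

The constant term is positive, so the polynomial is strictly positive. Equation (27) shows that the bound is approached.

### C. Two atoms in a magnetic field

A magnetic field is known to restore the contrast lost through ground state degeneracy in linear scattering [15]. Equation (23) shows that it also counteracts the loss due to saturation.

Take $\delta=0$ and $w\gg1$. The matrix $y$ has the eigenvalues $y_\eta=\frac12+i\eta\sqrt{u-1/4}$, and

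$$
[\![\Phi]\!]=\sum_\eta\Big(\frac12+\frac{i\eta}{4\sqrt{u-1/4}}\Big)\Phi(y_\eta).
$$

The zeros of $p$ are $-1$ and $-\frac32\pm i\sqrt{4u-1/4}$. We decompose Eq. (23) into partial fractions in $z$, and keep the leading real and imaginary parts of each factor. With $z_\eta=\frac32-i(\delta_f-\eta w)$ and $Z_{\eta\epsilon}=3-i(\delta_f-\eta w+2\epsilon w)$, where $\epsilon=\pm1$, this gives

$$
\begin{aligned}
\ell&\simeq\frac1{32}\,\mathrm{Re}\sum_\eta\Big(1-\frac{i\eta}{2w}\Big)\Big[\frac2{z_\eta+1}+\sum_\epsilon\frac{1-5i\epsilon/(4w)}{Z_{\eta\epsilon}}\Big],\\
c&\simeq\frac1{96u}\,\mathrm{Re}\sum_\eta(1+i\eta w)\Big[\frac2{z_\eta}+\frac4{z_\eta+1}+\sum_\epsilon\frac{i\epsilon w-1}{Z_{\eta\epsilon}}\Big].
\end{aligned}\tag{29}
$$

For $\delta_f=\xi w$ with $\xi\ne\pm1,\pm3$, we obtain

$$
16u\ell\to\frac{29\xi^2+35}{4(\xi^2-1)^2}+\frac{3\xi^2+189}{4(\xi^2-9)^2},\qquad
16uc\to\frac{1-3\xi^2}{(\xi^2-1)^2}+\frac{3\xi^2-9}{(\xi^2-9)^2}.
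$$

The residual enhancement of the unfiltered light is therefore

$$
\alpha_\infty(\xi)=1+\frac{2(5\xi^4-30\xi^2+9)}{2\xi^6-19\xi^4+84\xi^2+189}.\tag{30}
$$

It equals $23/21$ at $\xi=0$, falls to $7/9$ at $\xi^2=3$, and reaches $295/213\simeq1.38$ at $\xi^2=12$.

At the excluded values of $\xi$, a Mollow line of one atom is resonant with an Autler–Townes line of the other. For $\delta_f=\pm3w+\Delta$ with $\Delta$ fixed, Eq. (29) yields

$$
\ell\to\frac{3}{32(9+\Delta^2)},\qquad c\to\frac1{32(9+\Delta^2)},\qquad \alpha\to\frac43 .\tag{31}
$$

Thus a Zeeman shift of $3\Omega/2$ multiplies the residual contrast $\alpha-1$ by $7/2$. The double scattering intensity now tends to a nonzero constant, whereas without a field it decays as $1/s$.

For $\delta_f=\pm w+\Delta$ one finds instead

$$
\ell\to\frac1{32}\Big[\frac5{25/4+\Delta^2}+\frac3{9+\Delta^2}\Big],\qquad c\to-\frac1{32(9+\Delta^2)} .\tag{32}
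$$

This is a nondecaying anti-enhancement, with $\alpha=46/51$ at $\Delta=0$.

## VI. Summary

We have determined the strong-driving limit of five spectral lines scattered by an arbitrary configuration of atoms, Eq. (18), to all orders in the dipole-dipole interaction. The lines at $\omega_L$ and $\omega_L\pm2\Omega$ show perfect CBS contrast, although they contain no elastic light at leading order. For two atoms, Eq. (23) extends the resonant solution of Ref. [3] to arbitrary detuning and Zeeman shift. It gives the sharp bound (28) on the anti-enhancement at zero field, and the residual enhancement $4/3$ at a dressed-state resonance.

The limit in Eq. (18) is taken at a fixed configuration, and we have not estimated how the required Rabi frequency grows with $N$. The Autler–Townes doublet can be rescattered resonantly, and its weight is not determined by our all-order argument. Our unfiltered results are therefore restricted to double scattering. The parallel polarization channels, atomic motion and degenerate ground states are not treated here.
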